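\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\M{\mathbf{M}}
\let\mf\mathfrak
\let\mc\mathcal
\let\wt\widetilde
\let\ol\overline
\let\lbb\llbracket
\let\rbb\rrbracket
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\cO}{\mc{O}}
\newcommand{\cF}{\mc{F}}
\newcommand{\eb}{{\ol{\epsilon}}}
\newcommand{\lw}[1]{{\textstyle \bigwedge}{}^{#1}}

\title{Singularities of ordinary deformation rings in higher dimension}
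\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the ordinary deformation ring of an $n$-dimensional mod $p$ representation of the Galois group of a $p$-adic field $F$, with the diagonal characters adjoined. Snowden showed that its irreducible components are normal and Cohen--Macaulay for the trivial two dimensional representation in Hodge--Tate weights 0 and 1. We determine the dimensions in which this is a general fact. For $n \le 3$ it holds for every $p$, every $F$ and every residual representation, in variable weight and in each regular weight. Moreover, $R$ is Cohen--Macaulay and flat over weight space, and unless $(n,p)=(3,2)$ we give its equations. For $n \le 5$, in the same generality, the normalization of $R$ is Cohen--Macaulay. The bound 3 is optimal for every $F$, and the bound 5 is optimal for every $F \ne \Q_p$.
\end{abstract}

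\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be an extension of $\Q_p$ of finite degree $d$, and let $\cO$ be the ring of integers of a large enough $p$-adic field, with residue field $k$. Suppose that $\ol{\rho}:G_F \to \GL_n(k)$ stabilizes a complete flag, and acts on its graded pieces by characters $\ol{\chi}_1, \ldots, \ol{\chi}_n$. Lifts of the tuple $(\ol{\rho}, \ol{\chi}_1, \ldots, \ol{\chi}_n)$ are classified by a ring $R^{\univ}$. Lifts equipped with a stable flag having the given graded pieces are classified by a projective $R^{\univ}$-scheme $Z$. The \emph{ordinary deformation ring} $R$ is the coordinate ring of the image of $Z$ in $\Spec(R^{\univ})$; this is the construction of \cite{Geraghty}, except that we remember the whole of each character. Restriction of the characters to inertia makes $R$ an algebra over an Iwasawa algebra $\Lambda$. If one first fixes these restrictions, that is, a weight $\lambda$, the same construction gives a ring $R_{\lambda}$.

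If the $\ol{\chi}_i$ are distinct then $Z=\Spec(R)$. In general $Z \to \Spec(R)$ can have fibers of positive dimension, and the definition reveals neither the equations nor the singularities of $R$. These matter globally. In particular, Cohen--Macaulayness is the local input in the standard proof that a finite global deformation ring is torsion-free \cite[\S 5]{Snowden}.

Snowden \cite{Snowden} treated the case where $n=2$, $p$ is odd, $\ol{\rho}$ is trivial and the Hodge--Tate weights are 0 and 1. He found the equations of $R_{\lambda}$, and showed that its components are normal and Cohen--Macaulay but not Gorenstein. A normality theorem in variable weight, still for $n=2$, is \cite[Prop.~3.2.8]{DottoThorne}. With larger $n$ in view, Vilonen and Xue \cite{VilonenXue} studied the null-cone in a sum of copies of $\mf{sl}_n$ over the complex numbers. They proved that it has rational singularities for $n=3$, and that even its normalization need not have them for $n=6$; see also \cite{Ngo}. Funck and Shotton \cite{FunckShotton} developed these ideas into an analogue of Snowden's theorem for $\GL_3$ at places not dividing $p$. We know of no earlier analogue for ordinary rings with $n \ge 3$. We prove the following.

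\begin{theorem*}
Let $p$, $F$ and $\ol{\rho}$ be arbitrary, and let $\lambda$ be a regular weight.
\begin{enumerate}
\item[(a)] If $n \le 3$ then $R$ is Cohen--Macaulay and flat over $\Lambda$, and $R_{\lambda}$ is its fiber at $\lambda$. The irreducible components of $R$ and of $R_{\lambda}$ are normal and Cohen--Macaulay. If $(n,p) \ne (3,2)$ then $R$ is cut out of $R^{\univ}$ by explicit equations of degree at most three.
\item[(b)] If $n \le 5$ then the normalizations of $R$ and $R_{\lambda}$ are Cohen--Macaulay.
\end{enumerate}
On the other hand, for every $F$ and every $n \ge 4$ there is a $\ol{\rho}$ for which $R$ is not Cohen--Macaulay. For every $F \ne \Q_p$ and every $n \ge 6$ there is one for which the normalization of $R$ is not Cohen--Macaulay.
\end{theorem*}

Regular weights are defined in \S \ref{ss:galois}; they include the weights of all ordinary representations with distinct Hodge--Tate weights. Fuller statements, with a criterion for the Gorenstein property, are in \S \ref{ss:main}.

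\subsection{Outline of the method}

Like Snowden, we obtain the Cohen--Macaulay property from the vanishing of coherent cohomology and Grothendieck duality. However, we do not begin by guessing equations for $R$. We work on $Z$ itself, in mixed characteristic, as follows.
\begin{enumerate}
\item A presentation of the Galois group exhibits $Z$ as a zero locus in a (completed) vector bundle over a product of flag varieties.
\item The quadratic terms of the equations are cup products. For $n \le 5$ they define a reduced complete intersection. It follows that $Z$ is flat over $\Lambda$, with normal components, and that $\cO_Z$ has Koszul resolutions.
\item These resolutions reduce the problem to a vanishing theorem for exterior powers of sums of copies of the universal Borel subalgebra. We prove this for $\GL_5$ in all characteristics. It is the main step.
\end{enumerate}
The counterexamples come from fibers of $Z \to \Spec(R)$. For $n=4$ a fiber can be disconnected, and for $n=6$ it can be a bundle over a curve of genus one.

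\subsection{Remaining questions}

We do not determine the equations of $R$ when $(n,p)=(3,2)$. We also do not decide what happens to the normalization when $F=\Q_p$ and $n \ge 6$. Our counterexamples with $n \ge 6$ concern $R$, and not the individual rings $R_{\lambda}$.

\subsection{Plan of paper}

Background material is collected in \S \ref{s:prelim}, and the vanishing theorems are proved in \S \ref{s:flag}. In \S \ref{s:mat} we analyze three spaces of matrices. In \S \ref{s:local} we apply all this to deformation rings.

\section{Preliminary results}
\label{s:prelim}

\subsection{Complexes and global functions}

We write $a_+=\max(a,0)$. We say that a complex of sheaves is \emph{built from} a collection of complexes if it lies in the smallest class in the derived category which contains the collection and is closed under extensions, direct summands and the shift $[1]$. Thus a sheaf with a finite left resolution $C_{\bullet}$ is built from the $C_i[i]$, and one with a finite right resolution $C^{\bullet}$ is built from the $C^i[-i]$. This relation is transitive, and is preserved by derived direct image and by tensoring with a vector bundle. If the collection has no hypercohomology above some degree, then neither does anything built from it.

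\begin{proposition}
\label{global}
Let $S$ be a regular local ring, and let $Z$ be a local complete intersection of pure codimension in a connected smooth projective $S$-scheme. Suppose that $\cO_Z$ has no higher cohomology, and put $A=\Gamma(Z, \cO_Z)$.
\begin{enumerate}
\item[(a)] If $Z$ is flat over a ring $\Lambda$ then so is $A$, and the formation of $A$ commutes with any base change of $\Lambda$.
\item[(b)] If $\omega_Z$ has no higher cohomology then $A$ is Cohen--Macaulay, with canonical module $\Gamma(Z, \omega_Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \v{C}ech complex is a finite right resolution of $A$ by flat $\Lambda$-modules, which gives (a). By Grothendieck duality, $R\Hom_S(A,S)$ is a shift of $R\Gamma(Z, \omega_Z)$. It therefore lies in a single degree, which gives (b); compare \cite[Lem.~2.1.4]{Snowden}.
\end{proof}

\subsection{Line bundles on flag varieties}

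Let $V=k^n$ and let $\Fl$ be the variety of flags $0=V_0 \subset V_1 \subset \cdots \subset V_n=V$. For $\nu=\sum \nu_i e_i \in \mathbf{Z}^n$, put $\cO(\nu)=\bigotimes (V_i/V_{i-1})^{-\nu_i}$. The positive roots are the $e_i-e_j$ with $i<j$, and $\alpha_i=e_i-e_{i+1}$. A weight is \emph{dominant} if it is non-increasing.

A representation $W$ of $\GL_m$ and a vector bundle $U$ of rank $m$ give a bundle $W(U)$. We write $\nabla_{\mu}$ for the dual Weyl module of highest weight $\mu$ and $D^c$ for the divided power. A representation is \emph{good} if it is filtered by modules $\nabla_{\mu}$. We use three facts from \cite[II.4.5, II.4.21, II.14.20]{Jantzen}.
\begin{itemize}
\item For dominant $\nu$ we have $R\Gamma(\Fl, \cO(\nu))=\nabla_{\nu}(V^*)$, and likewise in families.
\item Tensor products of good representations are good.
\item For dominant $\nu$ and $\nu'$, the map $H^0(\cO(\nu)) \otimes H^0(\cO(\nu')) \to H^0(\cO(\nu+\nu'))$ is onto.
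\end{itemize}
The next lemma is our substitute for Bott's theorem.

\begin{lemma}
\label{straighten}
\begin{enumerate}
\item[(a)] $D^c U$ is built from the $\nabla_{\beta}(U)[\beta_1-c]$, with $\beta$ a partition of $c$.
\item[(b)] Let $U=(V_{i+1}/V_{i-1})^*$. The derived direct image of $\cO(ue_i+ve_{i+1})$ under the map forgetting $V_i$ is $\nabla_{(u,v)}(U)$ if $u \ge v$, and is zero if $v=u+1$. If $v \ge u+2$ it is built from the $\nabla_{(v-j,u+j)}(U)[-j]$ with $1 \le j \le (v-u)/2$.
\item[(c)] We have $H^q(\Fl, \cO(\nu))=0$ for $2q>\Delta(\nu)$, where
\[ \Delta(\nu)=\sum_{a<b} \big(\nu_b-\nu_a-(b-a)+1\big)_+. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by induction from the Koszul complex
\[ 0 \to D^cU \to D^{c-1}U \otimes U \to \cdots \to \lw{c}U \to 0, \]
since tensoring with an exterior power raises $\beta_1$ by at most one. In the last case of (b) the direct image is $D^{v-u-2}U \otimes (\det U)^{u+1}[-1]$, so (a) applies.

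We prove (c) by induction on $\Delta(\nu)$. If $\nu$ is not dominant, apply (b) to an ascent $(\nu_i, \nu_{i+1})=(u,v)$. On replacing $(u,v)$ by $(v-j,u+j)$, the term of $\Delta$ indexed by $(i,i+1)$ drops from $v-u \ge 2j$ to 0. The two numbers $\nu_a-a$, for $a=i,i+1$, are exchanged and then each moved by $j-1$ towards their mean. By convexity the sum of the other terms does not increase.
\end{proof}

\begin{lemma}
\label{top}
Let $n=m+1$ and let $W$ be a representation of $\GL_m$. Then $H^m(\P^m, W(V_m^*) \otimes \cO(ce_n))$ vanishes unless $W$ has a weight with all entries at most $c-n$. Dually, $H^m(\P^m, \cO(ce_1) \otimes W((V/V_1)^*))$ vanishes unless $W$ has a weight with all entries at least $c+n$.
\end{lemma}

\begin{proof}
A homogeneous bundle with no dominant weight has no sections. Now use Serre duality.
\end{proof}

\subsection{A presentation of the Galois group}
\label{ss:galois}

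Let $E$ be the fraction field of $\cO$ and $\pi$ a uniformizer. We assume that $E$ has at least as many $p$-power roots of unity as $F$. Let $\epsilon$ be the cyclotomic character and $\eb$ its reduction. Let $H$ be the image of $(\ol{\chi}_1, \ldots, \ol{\chi}_n, \eb)$, and let $P$ be the maximal pro-$p$ quotient of the kernel. All lifts of $\ol{\rho}$ and of the $\ol{\chi}_i$ factor through the resulting quotient $P \rtimes H$ of $G_F$. We identify $k$-valued characters of $H$ with their Teichm\"uller lifts.

By \cite[Ch.~VII]{NSW}, $P$ is a Demushkin group and $H^i(P,k)=\bigoplus_{\psi} H^i(G_F, \psi)$, the sum being over the characters of $H$. Thus $H^2(P,k)=H^2(G_F, \eb)$ is a line, the cup product on $H^1(P,k)$ is non-degenerate, and $h^1(\psi)=d+h^0(\psi)+h^2(\psi)$. Equivariant presentations of this kind of group were applied to deformation theory by B\"ockle \cite{Bockle}. We need the following simple version.

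\begin{proposition}
\label{present}
There is an $H$-equivariant isomorphism
\[ \cO \lbb P \rbb \cong \cO \langle\!\langle x_1, \ldots, x_r \rangle\!\rangle/(w), \]
where $H$ acts on $x_l$ by a character $\psi_l$ and on $w$ by $\eb$. The $x_l$ with $\psi_l=\psi$ are dual to a basis of $H^1(G_F, \psi)$. Modulo $\pi$, the series $w$ begins in degree two, and its quadratic part is the cup product.
\end{proposition}

\begin{proof}
Since $H$ has order prime to $p$, we can lift an eigenbasis of $H^1(P,k)^*$ to eigenvectors $x_l$ in the augmentation ideal. They give a minimal presentation. Its relation space is dual to $H^2(P,k)$, and we lift a generator to an eigenvector $w$. The last assertion holds for any minimal presentation; see \cite[\S 3.9]{NSW}.
\end{proof}

Let $T$ be the deformation ring of $(\ol{\chi}_1, \ldots, \ol{\chi}_n)$, with universal characters $\chi_i$. It is a quotient of the power series ring $\cO \lbb t \rbb$ in the variables $t_{l,i}=\chi_i(x_l)$ with $\psi_l=1$; for the other $l$ we put $t_{l,i}=0$. By class field theory,
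\[ T=\Lambda \lbb u_1, \ldots, u_n \rbb, \qquad \Lambda=\cO \lbb (1+\mf{m}_F)^n \rbb, \]
where $\chi_i$ takes the value $(1+u_i)\ol{\chi}_i(\mathrm{Frob})$ on a fixed Frobenius element. The ring $\Lambda$ is a reduced complete intersection, and its irreducible components $\Lambda'$ are power series rings over $\cO$.

A \emph{weight} is a map $\lambda:\Lambda \to \cO$ of $\cO$-algebras. It gives characters $\lambda_1, \ldots, \lambda_n$ of $I_F$. We call $\lambda$ \emph{regular} if the $\lambda_i$ are distinct and $\lambda_i/\lambda_j \ne \epsilon \vert_{I_F}$ for $j \ge i+2$.

\section{Vector bundles on flag varieties}
\label{s:flag}

\subsection{Two vanishing theorems}

Let $\mf{n} \subset \mf{b}$ be the bundles on $\Fl$ of endomorphisms which preserve the flag, those in $\mf{n}$ acting by zero on its graded pieces. Fix a grading $V=\bigoplus V[a]$, and let $\cF \cong \prod \Fl(V[a])$ be a connected component of the variety of graded flags. The purpose of this section is to prove the following two theorems.

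\begin{theorem}
\label{van5}
Let $n \le 5$, let $\kappa$ be dominant and let $r,j,j',c_1, \ldots, c_{n-1} \ge 0$. Then
\[ H^q\big(\cF, \lw{j}(\mf{b}^{\oplus r}) \otimes \lw{j'}(\mf{n}^*) \otimes \cO(\kappa+{\textstyle \sum} c_i \alpha_i)\big)=0 \quad \text{for } q>j+j'+{\textstyle \sum} (2c_i-1)_+. \]
\end{theorem}

\begin{theorem}
\label{van3}
Let $n \le 3$ and let $\gamma$ be a sum of $j' \ge 0$ positive roots, not necessarily distinct. Then $H^q(\cF, \lw{j}(\mf{b}^{\oplus r}) \otimes \cO(\gamma))=0$ for $q \ge \max(1,j+j')$.
\end{theorem}

By semicontinuity and flat base change, both theorems also hold over any flat $\cO$-algebra. Closely related calculations for $\mf{sl}_3$, away from small characteristics, appear in \cite{VilonenXue, FunckShotton}.

\subsection{Dimension three}
\label{ss:three}

Let $n \ge 3$ and write $\cO(-x,-y)$ for $\cO(-xe_1+ye_n)$. Put $\mf{b}'=\Hom(V,V_1)+\Hom(V/V_{n-1},V) \subset \mf{b}$. There is an exact sequence
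\[ 0 \to \cO(-1,-1) \to \big(V^* \otimes \cO(-1,0)\big) \oplus \big(V \otimes \cO(0,-1)\big) \to \mf{b}' \to 0. \]
So, with $K=k^r$, the bundle $\lw{j}(K \otimes \mf{b}')$ has a left resolution with terms
\begin{equation}
\label{res}
C_f=\bigoplus_{a+b+f=j} D^fK \otimes \lw{a}(K \otimes V^*) \otimes \lw{b}(K \otimes V) \otimes \cO(-a-f,-b-f).
\end{equation}
In particular, $\lw{j}(K \otimes \mf{b}')[j]$ is built from the $\cO(-x,-y)[x+y]$ with $x,y \ge 0$ and $x+y \ge j$.

Suppose that $n=3$. Then $\mf{b}=\cO \oplus \mf{b}'$. For $x,y \ge 0$, not both zero, the bundle $\cO(-x,-y)$ has only $H^3$ if $x,y \ge 2$. It has only $H^2$ if one of $x,y$ is 0 and the other is at least 3. Otherwise it has no cohomology.

\begin{proof}[Proof of Theorem~\ref{van3}]
Suppose that $\cF=\P^1$. Then $\mf{b}$ is a quotient of a sum of line bundles of degree at least $-1$, and each positive root has degree at least $-1$. This is all that is needed. So we may assume that $n=3$ and $\cF=\Fl$.

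If $j'=0$, the theorem holds because $H^q(\cO(-x,-y))=0$ for $q \ge \max(1,x+y)$. If $j' \ge 1$, filter the bundle by line bundles $\cO(\nu)$. For $j+j'=1$, the weight $\nu$ is a positive root, and $\Delta(\nu) \le 1$. For $j+j'=2$, it is a positive root, or a sum or difference of two, and $\Delta(\nu) \le 3$. For $j+j'=3$ we have $\nu_3-\nu_1 \le 2j-j' \le 3$, so $H^3(\cO(\nu))=0$ by Serre duality.
\end{proof}

\subsection{Three lemmas in dimension five}
\label{ss:lemmas}

Let $n=5$. Let $X$ be the seven dimensional variety of pairs $V_1 \subset V_4$, and put $M=(V_4/V_1)^*$. Fix integers
\[ \ell,x,y \ge 0, \qquad \nu_1 \ge \ell-y, \qquad \nu_5 \le x, \]
and put $\mc{N}=\cO(\nu_1e_1+\nu_5e_5)$. We call a complex $C$ on $X$, or on a flag variety over $X$, \emph{negligible} if $H^q(C \otimes \mc{N})=0$ for $q>x+y$. Note that $\nabla_{\mu}(M) \otimes \mc{N}$ has the same cohomology as $\cO(\nu)$, where $\nu=(\nu_1, \mu_1, \mu_2, \mu_3, \nu_5)$. We have
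\[ \Delta(\nu) \le A+B+(x+y-3)_+, \]
where
\begin{align*}
A &= (\mu_1-\ell+y)_+ + (\mu_2-\ell+y-1)_+ + (\mu_3-\ell+y-2)_+, \\
B &= (x-\mu_3)_+ + (x-\mu_2-1)_+ + (x-\mu_1-2)_+.
\end{align*}
Passing from $V$ to $V^*$ gives a symmetry of the situation. It exchanges $x$ and $y$ and replaces $\nu$ by $(\ell-\nu_5, \ell-\mu_3, \ell-\mu_2, \ell-\mu_1, \ell-\nu_1)$.

\begin{lemma}
\label{neg1}
Let $W$ be a representation of $\GL_3$ whose weights have sum in $[-s, 3\ell+s]$, and suppose that $x+y \le 7$. Then $H^7(X, W(M) \otimes \mc{N})=0$. If $\max(4x+y,x+4y)+s<20$ then $H^6$ vanishes as well.

Consequently, for any $x$ and $y$, the complex $W(M)[t]$ is negligible if $t \ge \max(1,s-2)$ and $t+x+y \ge 5$.
\end{lemma}

\begin{proof}
We may assume that all weights have the same sum $\sigma$. The variety $X$ is a $\P^3$-bundle over $\P^4$ in two ways. Apply Lemma~\ref{top} to the fibers and to the base. For the map remembering $V_4$, the third direct image vanishes unless $\sigma \ge 3\nu_1+12$, and $H^4$ of each direct image vanishes unless $4\nu_5-\nu_1-\sigma \ge 20$. For the other map the conditions are $\sigma \le 3\nu_5-12$ and $\sigma+\nu_5-4\nu_1 \ge 20$. As $\nu_5-\nu_1 \le 7$, one of the two third direct images vanishes, so $H^7=0$. The additional hypothesis kills all the groups $H^4$, so $H^6=0$.

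For the last statement, note that if $t+x+y=5$ then $4(x+y)+s \le 22-3t<20$.
\end{proof}

\begin{lemma}
\label{neg2}
If $\ell \ge \mu_1 \ge \mu_2 \ge \mu_3 \ge 0$ then $\nabla_{\mu}(M)$ is negligible.
\end{lemma}

\begin{proof}
If $x,y \le 3$ and $x+y \le 4$ then $\Delta(\nu) \le \binom{x+1}{2}+\binom{y+1}{2}+1 \le 2(x+y)+1$. If $xy=0$ then four consecutive entries of $\nu$ are non-increasing, so the cohomology is that of a vector bundle on $\P^4$; this suffices when $x+y \ge 4$. In the remaining cases $x,y \ge 1$ and $x+y \ge 5$, and the first part of Lemma~\ref{neg1} applies with $s=0$.
\end{proof}

\begin{lemma}
\label{neg3}
Let $\delta \in \{1,2\}$ and $\delta \le t \le 5-\delta-x-y$. Let $\mu$ be dominant, with
\begin{equation}
\label{ineq}
\mu_1 \le \ell+t, \quad \mu_1+\mu_2 \le 2\ell+t+\delta, \quad \mu_2+\mu_3 \ge -t, \quad \mu_3 \ge -t-\delta.
\end{equation}
Then $\nabla_{\mu}(M)[t]$ is negligible.
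\end{lemma}

\begin{proof}
Since $x+y \le 3$, it is enough to have $A+B \le 2(t+x+y)+1$. If the last term of $A$ is positive then $\mu_3 \ge x$, so $B=0$, and
\[ A \le \tfrac32(t+\delta)+3y-3 \le \tfrac12(t+\delta)+2+2y \le 2t+2y+1. \]
If the last term of $B$ is positive then $A=0$ and $B \le \frac32 t+3x-3 \le 2t+2x$. Otherwise
\[ A \le t+\delta-1+2y, \qquad B \le t+\delta+2x. \]
This settles the case $\delta=1$. Let $\delta=2$, so that $t \ge 2$ and $t+x+y \le 3$. If $\mu_2 \le 1$ then \eqref{ineq} holds with $\delta=1$. If $\mu_3 \ge -t$ then $B \le t+2x$, which is enough. We may therefore assume that $\mu_2 \ge 2$ and $\mu_3 \le -3$.

We now apply Lemma~\ref{straighten}(b) directly. We have $\mu_1-\nu_1 \le 3$ and $\mu_2-\nu_1 \le 2+y$. So either $\cO(\nu)$ has no cohomology, or at most $1+y$ moves, each with $j=1$, turn the first three entries of $\nu$ into a non-increasing triple $\eta$ of positive integers. We also have $\nu_5 \le 1$ and $\nu_5-\mu_3 \le t+x+2 \le 5$. So at most one move on the last two entries, with $j \le 2$, makes the weight dominant or shows that there is no cohomology. The total shift is at most $t+x+y$ unless $t=2$, $x=0$ and $(\mu_3,\nu_5)=(-4,0)$.

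In that case we must show that $\cO(\eta,-4,0)$ has no cohomology above degree 1. Its direct image under the map forgetting $V_4$ is $D^2U \otimes \mc{L}[-1]$, where $U=V/V_3$ and $\mc{L}=\cO(\eta,-1,-1)$. Consider the sequence
\[ 0 \to D^2U \otimes \mc{L} \to U \otimes U \otimes \mc{L} \to \det U \otimes \mc{L} \to 0. \]
The last two terms are filtered by direct images of dominant line bundles, and so have no higher cohomology. The map between them is onto on sections, because $\lw{2}V \otimes H^0(\mc{L}) \to H^0(\det U \otimes \mc{L})$ is. Hence the first term has no higher cohomology.
\end{proof}

\subsection{Proof of Theorem~\ref{van5}}

We may assume that $n=5$, by extending the flags with lines placed in new degrees. This does not change $\cF$, and the old bundles are summands of the new ones.

We may also assume that $\cF=\Fl$. Indeed, after enlarging $k$, choose an endomorphism acting by distinct scalars on the $V[a]$. It defines a vector field on $\Fl$ whose zero scheme $\Fl'$ is the variety of graded flags. Consider its Koszul complex $\Omega^{\bullet}_{\Fl}$, as in \cite{CarrellLieberman}. In the standard charts the field is linear and diagonal, so restriction of forms is a quasi-isomorphism from this complex to $\bigoplus \Omega^i_{\Fl'}[i]$. Thus $\cO_{\cF}$ is built from the $\Omega^i_{\Fl}[i]=\lw{i}\mf{n}[i]$. As $\mf{b}/\mf{n}$ is trivial, $\lw{i}\mf{n}$ has a right resolution whose $m$th term is a sum of copies of $\lw{i-m}\mf{b}$. So $\cO_{\cF}$ is built from the $\lw{i}\mf{b}[i]$, and these are absorbed by increasing $r$.

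Normalize $\kappa$ so that $\kappa_4=0$, and put $\ell=\kappa_2$. For a weight $\tau$ of any length, put
\[ \tau^+=\sum (\tau_i-\ell)_+, \qquad \tau^-=\sum (-\tau_i)_+. \]
Let $L=\cO(e_4)$ and $Q=(V_3/V_1)^*$, so that $0 \to L \to M \to Q \to 0$ is exact. We push forward to $X$ in stages.

\medskip \noindent {\it Step 1: filtering.}
The quotient $\mf{b}/\mf{b}'$ is filtered by $\cO^3$, $\cO(-\alpha_2)$ and $Q^* \otimes L$. The bundle $\mf{n}^*$ is filtered by $\cO(\alpha_2)$, $Q \otimes L^{-1}$, $M^* \otimes \cO(e_1)$, $M \otimes \cO(-e_5)$ and $\cO(e_1-e_5)$. The subbundle $\mf{b}'$ contributes the factors $\cO(-y,-x)[x+y]$ of \S \ref{ss:three}. All multiples of $e_1$ and $e_5$ can then be collected into a bundle $\mc{N}$ as in \S \ref{ss:lemmas}. It therefore suffices to show, for every such $\mc{N}$, that
\[ \cO(ue_2+ve_3) \otimes L^{-c_3} \otimes \mc{W}[s_1+s_2] \]
is negligible. Here $\mc{W}$ is a tensor product, of total degree $s_2$, of exterior powers of $Q^* \otimes L$, $Q \otimes L^{-1}$, $M$, $M^*$ and $L$, and for some integer $e$
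\[ (u,v)=(\ell-c_1-e, \ \kappa_3+c_3+e), \qquad s_1=|e|+(2c_1-1)_+ + (2c_3-1)_+. \]

\medskip \noindent {\it Step 2: forgetting $V_2$.}
We claim that the direct image of $\cO(ue_2+ve_3)[s_1]$ is built from complexes $\nabla_{\mu}(Q)[t]$ with $\mu^+ \le t$ and $\mu^-+c_3 \le t$. If $u \ge v$, this holds because $(u,v)^+ \le |e|+c_3$ and $(u,v)^- \le |e|+c_1$. Otherwise we get $\mu=(v-m,u+m)$ and $t=s_1-m$ with $2m \le 2e+c_1+c_3$. Hence
\[ t \ge (2c_1-1)_+ + (2c_3-1)_+ - \lfloor (c_1+c_3)/2 \rfloor \ge \max(c_1,c_3). \]
The claim now follows from the four inequalities
\begin{gather*}
\mu_1-\ell \le c_3+e-m, \qquad \mu_1+\mu_2-2\ell \le c_3, \\
-\mu_2 \le c_1+e-m, \qquad -\mu_1-\mu_2 \le c_1-c_3.
\end{gather*}
Tensor with $L^{-c_3} \otimes \mc{W}$ and take a good filtration in $Q$. We are reduced to complexes $\nabla_{\mu}(Q) \otimes L^m \otimes W(M)[s]$ with
\[ \mu^+ + m_+ + i \le s, \qquad \mu^- + (-m)_+ + i' \le s. \]
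Here $W(M)$ is a tensor product of exterior powers of $M$, of total degree $i$, and of $M^*$, of total degree $i'$.

\medskip \noindent {\it Step 3: removing $Q$ and $L^{-1}$.}
By Pieri's rule, $\nabla_{\mu}(Q)$ is built from the bundles $Q^{\otimes (a-b)} \otimes (\det Q)^b$ with $(a,b)$ dominant and $(a,b) \le \mu$ in the dominance order. Such a bundle is a tensor product of exterior powers of $Q$, with highest weight $(a_+,b_+)$, and of $Q^*$, with total degree $(a,b)^-$. Now $\lw{q}Q$ has a left resolution with $f$th term $\lw{q-f}M \otimes L^f$, and $L^{-1}$ has one with $f$th term $\lw{f+1}M^* \otimes L^f$. Substituting these, we are reduced to complexes
\[ W(M) \otimes L^m \otimes W'(Q^*)[s]. \]
Here $m \ge 0$, the functor $W'$ is a tensor product of exterior powers of total degree $m'$, and $W$ is a good representation whose weights $\tau$ satisfy
\begin{equation}
\label{size}
\tau^+ + m \le s, \qquad \tau^- + m' \le s.
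\end{equation}
If $m$ and $m'$ are both positive, apply the sequence
\[ 0 \to \lw{q}Q^* \to \lw{q}M^* \to \lw{q-1}Q^* \otimes L^{-1} \to 0 \]
to one factor of $W'$. The middle term lowers $m'$ by $q$ and raises $\tau^-$ by at most $q$. The last term lowers each of $m$, $m'$ and $s$ by one. Both preserve \eqref{size}. It thus remains to treat $W(M) \otimes \mc{G}[s]$, subject to \eqref{size}, in two cases: $m'=0$ and $\mc{G}=L^m$; or $m=0$ and $\mc{G}=\nabla_b(Q^*)$, with $b=(b_1,b_2)$ a partition of $m'$.

\medskip \noindent {\it Step 4: forgetting $V_3$.}
Let $g$ be this $\P^2$-bundle over $X$. If $s=0$ then $\mc{G}=\cO$ and Lemma~\ref{neg2} applies, so let $s \ge 1$. We may discard the cases $m \in \{1,2\}$ and $b_1=1$, in which $Rg_*\mc{G}=0$. Put $h=0$ if $\mc{G}=\cO$, put $h=1$ if $2 \le m' \le 5$, and put $h=2$ otherwise. Then $s>h$, and $R^qg_*\mc{G}=0$ for $q>h$ by Lemma~\ref{top}. By Lemma~\ref{neg1}, the contribution of $R^qg_*\mc{G}$ is negligible if $s-q+x+y \ge 5$. So we may assume that
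\[ s+x+y \le 4+h. \]
There are four cases.
\begin{itemize}
\item $\mc{G}=\cO$. We put $\beta=0$.
\item $3 \le m \le 6$. Then $Rg_*\mc{G}=D^{m-3}M \otimes \det M[-2]$. This is built from the $\nabla_{\beta}(M)[-\beta_2-\beta_3]$, with $\beta$ a partition of $m$ and $\beta_3 \ge 1$.
\item $2 \le m' \le 5$. Apply Lemma~\ref{straighten}(b) to the last two entries of $(-b_2,-b_1,0)$. As $b_2 \le 2$, each resulting weight is dominant or has no cohomology. So $Rg_*\mc{G}$ is built from complexes $\nabla_{\beta}(M^*)[-\beta_2]$, with $\beta$ a partition of $m'$ and $\beta_2 \ge 1$.
\item $m'=s=6$ and $x=y=0$. Only $R^2g_*\mc{G}$ remains to be treated. By Lemma~\ref{top}, the only composition factor of $\mc{G}$ which contributes to it is $(\det Q)^{-3}$. So it is filtered by copies of $\nabla_{\beta}(M^*)$, with $\beta=(2,2,2)$.
\end{itemize}
Put $t=s-\beta_2-\beta_3$ and $\delta=\max(1,\beta_2)$. In each case $\delta \le 2$ and $\delta \le t \le 5-\delta-x-y$. By the symmetry of \S \ref{ss:lemmas}, which exchanges $\tau^+$ and $\tau^-$, it is enough to show that $W(M) \otimes \nabla_{\beta}(M)[t]$ is negligible when the weights of $W$ satisfy
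\[ \tau^+ \le t-\beta_1, \qquad \tau^- \le t+\beta_2+\beta_3. \]
These bounds imply that every weight of the good representation $W \otimes \nabla_{\beta}$ satisfies \eqref{ineq}. Lemma~\ref{neg3} finishes the proof. \qed

\section{Moduli spaces of matrices}
\label{s:mat}

We return to the notation of \S \ref{ss:galois}. Let $H$ act diagonally on $V=\cO^n$ through the $\ol{\chi}_i$. Let $\cF$ be the $\cO$-scheme of $H$-stable flags such that $H$ acts on $V_i/V_{i-1}$ by $\ol{\chi}_i$. Put $\mf{g}=\End(V)$. A subscript $\psi$ denotes the $\psi$-eigenspace for $H$.

\subsection{The space $\mc{A}$}
\label{ss:A}

Let $\M$ be the affine space of tuples $(X_l, t_{l,i})$ with $X_l \in \mf{g}_{\psi_l}$, and $t_{l,i}=0$ if $\psi_l \ne 1$. An $A$-point of $\M$ is a representation $\rho$ of $A\langle x_1, \ldots, x_r \rangle \rtimes H$ on $V_A$, together with characters $\chi_1, \ldots, \chi_n$ of this algebra, all with the given restrictions to $H$. Let $\wt{\mc{A}} \subset \cF \times \M$ be the locus where $\rho$ preserves the flag and acts on $V_i/V_{i-1}$ by $\chi_i$. Let $\mc{A} \subset \M$ be its scheme-theoretic image.

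The scheme $\wt{\mc{A}}$ is the total space of the subbundle $\bigoplus_l \mf{b}_{\psi_l}$ of $\cF \times \M$. The trace pairing identifies the annihilator of this subbundle with
\[ \xi=\bigoplus_l \mf{b}_{\psi_l^{-1}}, \]
which is a summand of $\mf{b}^{\oplus r}$. So $\cO_{\wt{\mc{A}}}$ has a Koszul resolution by the pull-backs of the $\lw{j}\xi$.

The following conditions make sense for a representation $\rho$ and characters $\chi_i$ of any algebra, and they hold whenever a flag as above exists.
\begin{enumerate}
\item[(E1)] $\tr \rho(x)=\sum_i \chi_i(x)$ and $\tr \lw{2}\rho(x)=\sum_{i<j} \chi_i(x)\chi_j(x)$ for all $x$.
\item[(E2)] $\rho(y_1 \cdots y_n)=0$ whenever $y_i \in \ker \chi_i$ for each $i$.
\item[(E3)] If $n=3$, any three rows chosen from the matrices in $\rho(\ker \chi_1)$ have determinant zero, and so do any three columns chosen from those in $\rho(\ker \chi_3)$.
\end{enumerate}

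\begin{theorem}
\label{thmA}
If $n \le 3$ and $(n,p) \ne (3,2)$ then $\mc{A}$ is defined in $\M$ by {\rm (E1)--(E3)}.
\end{theorem}

\begin{proof}
By Theorem~\ref{van3}, $\cO_{\wt{\mc{A}}}$ has no higher cohomology and its ring of sections is the coordinate ring of $\mc{A}$. So the formation of $\mc{A}$ commutes with reduction modulo $\pi$. By Nakayama's lemma we may work over $k$.

Suppose first that $\dim \cF \le 1$. Let $1_a$ be the idempotent of a character $a$ of $H$; it lies in $\ker \chi_i$ unless $\ol{\chi}_i=a$. Some of the equations of $\wt{\mc{A}}$ do not involve the flag. These prescribe the traces of the diagonal blocks of the $X_l$, and assert that $\rho(1_bx_l1_a)=0$ if every occurrence of $a$ among the $\ol{\chi}_i$ precedes every occurrence of $b$. The former follow from (E1). The latter follow from (E2), applied to $1_b \cdots 1_b (1_bx_l1_a) 1_a \cdots 1_a$ with the middle factor in the first position of $b$. If $\cF$ is a point there are no other equations.

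If $\cF=\P^1$, let $\ol{\chi}_i=\ol{\chi}_j=a$ with $i<j$. The remaining equations say that certain vectors, whose entries are independent coordinates, lie in the tautological line of the plane $V[a]$. These vectors are the columns of the blocks $X_l-t_{l,j}$ on $V[a]$. If $(i,j)=(1,3)$, they also include the off-diagonal blocks of the $X_l$, with rows turned into columns using $V[a]^* \cong V[a]$. The image is cut out by the $2 \times 2$ minors of these vectors. On $V[a]$, the matrix $t_{l,i}-X_l$ is the adjugate of $X_l-t_{l,j}$. So the minors are entries of products in (E2), in which we use $1_a$ as the remaining factor if $n=3$. The only exceptions are minors of two off-diagonal columns or two off-diagonal rows. These follow from (E3), with the third column or row taken from the idempotent of $\ol{\chi}_2$.

Now let $n=3$ and $\cF=\Fl$. We discard the indices with $\psi_l \ne 1$ and let $r$ be the number remaining. The summand $\cO$ of $\mf{b}=\cO \oplus \mf{b}'$ gives the trace equations. Let $I$ be the ideal of $\mc{A}$ in the linear space which they define. By \cite[Thm.~5.1.2]{Weyman}, the space of minimal generators of $I$ in degree $j$ is
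\[ G_j=H^{j-1}(\Fl, \lw{j}(K \otimes \mf{b}')). \]
We compute it using \eqref{res}. Note that the inclusion $V_1 \subset V$ induces an isomorphism
\begin{equation}
\label{serre}
H^3(\cO(-3,-2)) \to V \otimes H^3(\cO(-2,-2)),
\end{equation}
and similarly for $\cO(-2,-3)$ and $V^*$.

We have $G_j=0$ for $j=1$ and $j \ge 5$. For $j=4$, only the summand $a=b=2$ of $C_0$ has non-zero $H^3$. By \eqref{serre}, the summand $(a,b)=(2,1)$ of $C_1$ maps onto it, so $G_4=0$. For $j=2$ we get $G_2=H^3(C_2)=D^2K$. The second equation of (E1), for $x$ in the span of the $x_l$, gives $\binom{r+1}{2}$ independent quadrics, which therefore span $G_2$.

For $j=3$, the image of $H^2(C_0)$ in $G_3$ comes from the Koszul complexes of the two subbundles $K \otimes \Hom(V,V_1)$ and $K \otimes \Hom(V/V_2,V)$. The first defines the locus where the $X_l-t_{l,1}$ kill $V_1$, and the second the locus where the $X_l-t_{l,3}$ map into $V_2$. The images of these loci are generic determinantal varieties. By functoriality, the image of $H^2(C_0)$ is spanned by determinants in (E3). The quotient of $G_3$ by this image embeds in the cokernel of
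\[ H^3(C_2) \to H^3(C_1)=K^{\otimes 3} \otimes \End(V). \]
By \eqref{serre}, the cokernel is obtained by killing $D^2K$ in two of the three pairs of factors. It is thus $\lw{3}K \otimes \End(V)$, of dimension $9\binom{r}{3}$.

It now suffices to show that the entries of the products
\[ (X_l-t_{l,1})(X_{l'}-t_{l',2})(X_{l''}-t_{l'',3}), \qquad l<l'<l'', \]
are linearly independent modulo the quadrics and the determinants. Consider the triple $(1,2,3)$, say. Set $t=0$, and $X_l=0$ for $l>3$. Choose an idempotent $e \in \End(V)$ of rank two. For $l \le 3$, let $X_l$ be zero on $\ker e$ and the generic matrix $\left(\begin{smallmatrix} a_l & b_l \\ c_l & -a_l \end{smallmatrix}\right)$ on the image of $e$. Work modulo the ideal generated by the $2 \times 2$ determinants and the $\tr(X_lX_{l'})$. Then our quadrics and $3 \times 3$ determinants vanish. The $X_l$ anticommute, and taking adjugates gives $2X_1X_2X_3=\tr(X_1X_2X_3)\,e$. This trace is non-zero. Indeed, the monomials $a_1b_2c_3$ and $a_1c_2b_3$ have coefficients $1$ and $-1$ in it, but have equal coefficients in each element of the ideal. As $p$ is odd, the idempotents of rank two span $\End(V)$, and the independence follows.
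\end{proof}

\subsection{The space $\mc{B}$}

Consider upper triangular matrices $z$ with $z_{ij} \in H^1(G_F, \ol{\chi}_i/\ol{\chi}_j)$ and each $z_{ii}$ unramified. Let $\mc{B}$ be the $k$-scheme of those with $z \cup z=0$. It is defined by one quadric for each pair $i<j$ with $\ol{\chi}_i/\ol{\chi}_j=\eb$.

\begin{theorem}
\label{thmB}
If $n \le 5$ then these quadrics form a regular sequence and $\mc{B}$ is reduced.
\end{theorem}

\begin{proof}
We work over $\ol{k}$, and here write $\mf{n} \subset \mf{b}$ for the standard triangular algebras. Let $\zeta_0$ be a non-zero unramified class, so that $\zeta_0 \cup \zeta_0=0$. Choose $\zeta_1 \in H^1(G_F, \eb)$ with $\zeta_0 \cup \zeta_1=1$. The orthogonal complement of these two classes has dimension $d$ in each $H^1(G_F, \psi)$. Write $z=\phi\zeta_0+N\zeta_1+z'$, where $\phi \in \mf{b}_1$, $N \in \mf{n}_{\eb}$ and the entries of $z'$ lie in the complement. With $c=\zeta_1 \cup \zeta_1$, the equation becomes
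\[ [\phi,N]+cN^2+z' \cup z'=0 \qquad \text{in } \mf{n}_{\eb}. \]
Put $\mf{d}=[\mf{n},\mf{n}]_{\eb}$. Then $cN^2 \in \mf{d}$. Taking $z'$ with only the entries $z'_{i,i+1}$ and $z'_{i+1,j}$ non-zero shows that the values of $z' \cup z'$ span $\mf{d}$.

For $n \le 5$, the group $B=\mf{b}^{\times}$ has finitely many orbits on $\mf{n}$. This is due to Kashin, and holds in all characteristics \cite{HilleRohrle}. Richardson's argument shows that $B_1=\mf{b}_1^{\times}$ has finitely many orbits on $\mf{n}_{\eb}$. Namely, stabilizers are unit groups of algebras, so orbit maps are separable. The tangent space at $N$ to $(B \cdot N) \cap \mf{n}_{\eb}$ thus lies in $[\mf{b},N] \cap \mf{n}_{\eb}=[\mf{b}_1,N]$, and so each $B_1$-orbit is open in this intersection.

For fixed $N$ and $z'$ the equation is affine linear in $\phi$. So the part of $\mc{B}$ over the orbit $B_1 \cdot N$ has dimension at most $\dim \mf{b}_1+d\binom{n}{2}$, which is the expected dimension. Hence the quadrics form a regular sequence. Equality holds only if the equation is solvable for every $z'$, that is, if $\mf{d} \subset [\mf{b}_1,N]$. That part is then irreducible, and it remains to find a smooth point of $\mc{B}$ on it.

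Fix such an $N$. The $\phi$ which occur in solutions form an irreducible set, whose affine span is $\{\phi : [\phi,N] \in \mf{d}\}$. This span contains a diagonal matrix with $\phi_{ii} \ne \phi_{i+1,i+1}$ for every $i$ such that $N_{i,i+1}=0$. So some solution satisfies these inequalities. At that solution the image of the differential contains $\mf{d}$. Modulo $\mf{d}$, it contains each elementary matrix of $\mf{n}_{\eb}$ in position $(i,i+1)$: vary the diagonal of $\phi$ if $N_{i,i+1} \ne 0$, and vary $N$ otherwise. So the differential is onto.
\end{proof}

\subsection{The space $\mc{C}$}
\label{ss:C}

Let $X_l \in \mf{g}_{\psi_l}$ be the upper triangular matrix with diagonal entries $t_{l,i} \in T$ and with an indeterminate $v_{l,ij}$ in each position $i<j$ such that $\ol{\chi}_i/\ol{\chi}_j=\psi_l$. Give $v_{l,ij}$ degree $j-i$. The non-zero entries of $w(X)$ are polynomials $w_{ij} \in T[v]$, homogeneous of degree $j-i$, where $i<j$ and $\ol{\chi}_i/\ol{\chi}_j=\eb$. Put
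\[ \mc{C}=\Spec\big(T[v]/(w_{ij})\big). \]
Each $w_{ij}$ is the sum of a linear form $w_{ij}^{\circ}$ in the $v_{l,ij}$ and a polynomial in variables of lower degree.

\begin{lemma}
\label{linear}
The form $w_{ij}^{\circ}$ vanishes at a point of $\Spec(T[1/p])$ if and only if $\chi_i/\chi_j=\epsilon$ at that point.
\end{lemma}

\begin{proof}
It suffices to treat closed points. Put $\psi=\chi_i/\chi_j$. The kernel of $w_{ij}^{\circ}$ is the space of $\psi$-valued cocycles vanishing on $H$. Its dimension is $h^1(\psi)+h^0(\eb)-h^0(\psi)=d+h^2(\psi)+h^0(\eb)$. There are $d+1+h^0(\eb)$ variables, and $h^2(\psi)=1$ exactly when $\psi=\epsilon$.
\end{proof}

Let $\lambda$ be a regular weight and let $\mc{C}_{\lambda}$ be the fiber of $\mc{C}$ over it, a scheme over $\cO \lbb u \rbb$. Let $I_{\lambda}$ be the set of $i$ such that $\ol{\chi}_i/\ol{\chi}_{i+1}=\eb$ and $\lambda_i/\lambda_{i+1}=\epsilon \vert_{I_F}$. For $i \in I_{\lambda}$, put $a_i=(\chi_i\chi_{i+1}^{-1}\epsilon^{-1})(\mathrm{Frob})-1$. These elements are part of a coordinate system on $\cO \lbb u \rbb$. By Lemma~\ref{linear},
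\[ w_{i,i+1}=a_ib_i \]
for a linear form $b_i$. This form is non-zero modulo $(\pi,u)$, since the quadratic part of $w_{i,i+1}$ modulo $\pi$ is non-zero. For $J \subset I_{\lambda}$, define $\mc{C}_{\lambda,J}$ by replacing the equation $w_{i,i+1}$ with $a_i$ for $i \in J$, and with $b_i$ for $i \in I_{\lambda} \setminus J$. These subschemes cover $\mc{C}_{\lambda}$.

\begin{theorem}
\label{thmC}
Let $n \le 5$. The $w_{ij}$ form a regular sequence in $T[v] \otimes_{\Lambda} k$, and $\mc{C} \otimes_{\Lambda} k$ is reduced. Each $\mc{C}_{\lambda,J}$ is normal, flat over $\cO$, and a complete intersection of the given equations.
\end{theorem}

\begin{proof}
By Proposition~\ref{present}, the initial forms of the $w_{ij} \in k \lbb u \rbb[v]$ at the origin are the equations of $\mc{B}$. Theorem~\ref{thmB} thus gives the first statement at the origin. It then holds everywhere, because the Koszul homology and the nilradical are graded.

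The special fiber of $\mc{C}_{\lambda,J}$ is a closed subscheme of $\mc{C} \otimes_{\Lambda} k$, and is defined by the same number of equations. So it is a generically reduced complete intersection, hence reduced, and $\mc{C}_{\lambda,J}$ is flat over $\cO$. Its generic fiber is smooth over that of $\cO \lbb u \rbb/(a_i)_{i \in J}$. Indeed, the Jacobian matrix is block triangular, and its diagonal blocks $b_i$ and $w_{ij}^{\circ}$ vanish nowhere, by Lemma~\ref{linear} and the regularity of $\lambda$. Normality follows from Serre's criterion.
\end{proof}

\section{Local deformation rings}
\label{s:local}

\subsection{Set-up}

Let $R^{\univ}$ be the completed tensor product of $T$ and the framed deformation ring of $\ol{\rho}$. Let $Z$ be the projective $R^{\univ}$-scheme of $G_F$-stable flags such that $G_F$ acts on $V_i/V_{i-1}$ by $\chi_i$. For a quotient $A$ of $\Lambda$, put $Z_A=Z \otimes_{\Lambda} A$. We write $Z_{\lambda}$ for this scheme when $A=\cO$ via a weight $\lambda$. Put
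\[ \wt{R}=\Gamma(Z, \cO_Z), \qquad \wt{R}_{\lambda}=\Gamma(Z_{\lambda}, \cO_{Z_{\lambda}}), \]
and let $R \subset \wt{R}$ and $R_{\lambda} \subset \wt{R}_{\lambda}$ be the images of $R^{\univ}$. By a \emph{component} of a ring we mean its quotient by a minimal prime. In the situation of \cite{Snowden}, where the determinant is fixed, $R_{\lambda}$ is a power series ring in one variable over the ring with a Frobenius eigenvalue studied there.

\subsection{The main theorems}
\label{ss:main}

\begin{theorem}
\label{main5}
Let $n \le 5$. The ring $\wt{R}$ is reduced, Cohen--Macaulay and flat over $\Lambda$, with reduced closed fiber, and $\wt{R} \otimes_{\Lambda,\lambda} \cO=\wt{R}_{\lambda}$ for every weight $\lambda$. Every component of $R$, and every component of $R_{\lambda}$ for regular $\lambda$, has Cohen--Macaulay normalization.
\end{theorem}

\begin{theorem}
\label{main3}
Let $n \le 3$.
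\begin{enumerate}
\item[(a)] We have $R=\wt{R}$, and $R_{\lambda}=\wt{R}_{\lambda}$ for every weight $\lambda$.
\item[(b)] The components of $R$, and of $R_{\lambda}$ for regular $\lambda$, are normal and Cohen--Macaulay.
\item[(c)] Each of $R$ and $R_{\lambda}$ is Gorenstein if and only if $\ol{\rho} \otimes \ol{k}$ has only one stable flag of type $(\ol{\chi}_1, \ldots, \ol{\chi}_n)$. If $\ol{\rho}$ is semi-simple with a repeated character, then none of the components in {\rm (b)} is Gorenstein.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{maineq}
Let $n \le 3$ and $(n,p) \ne (3,2)$. A lift $(\rho, \chi_1, \ldots, \chi_n)$ to an artinian ring $A$ factors through $R$ if and only if it satisfies the conditions {\rm (E1)--(E3)} of \S \ref{ss:A} on the group algebra $A[G_F]$.
\end{theorem}

Conditions (E1) and (E2) generalize Snowden's equations, and occur in the definition of the determinant-ordinary ring of \cite[\S 6.2]{ACC}.

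\begin{theorem}
\label{sharp}
\begin{enumerate}
\item[(a)] For every $F$ and $n \ge 4$ there is a $\ol{\rho}$ for which $R$ is not Cohen--Macaulay. If $n \le 5$, one of its components is neither normal nor Cohen--Macaulay.
\item[(b)] For every $F \ne \Q_p$ and $n \ge 6$ there is a $\ol{\rho}$ for which the normalization of $R$ is not Cohen--Macaulay.
\end{enumerate}
In both cases $\ol{\rho}$ is a sum of copies of $1$ and $\eb$. It is thus trivial if $F$ contains the $p$th roots of unity.
\end{theorem}

\subsection{The structure of $Z$}
\label{ss:Z}

Conjugate $\ol{\rho}$ so that $H$ acts diagonally through the $\ol{\chi}_i$. The lifts of $\ol{\rho} \vert_H$ form a single formally smooth conjugacy class. So $R^{\univ}$ is a power series ring over the ring classifying lifts which are diagonal on $H$, and $Z$ is obtained by base change. This affects none of our assertions, and from now on we consider only such lifts.

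Let $S$ be the complete local ring of $\M$ at $(\ol{\rho}, \ol{\chi}_1, \ldots, \ol{\chi}_n)$. By Proposition~\ref{present}, $R^{\univ}$ is the quotient of $S$ by the equations $\rho(w)=0$ and $\chi_i(w)=0$. Put $Y=\wt{\mc{A}} \times_{\M} \Spec(S)$, which is flat over $\cO \lbb t \rbb$. For a quotient $A$ of $\Lambda$, put $Y_A=Y \otimes_{\cO \lbb t \rbb} A \lbb u \rbb$. Then $w(X)$ is a section of $\mf{n}_{\eb}$ on $Y_A$, and $Z_A$ is its zero scheme.

Locally on $\cF$ we can move the universal flag to the standard one by an element of $\prod \GL(V[a])$. This gives a morphism from an open subset of $Y_{\Lambda}$ to $\Spec(T[v])$, under which $Z$ is the preimage of $\mc{C}$. It is composed of a smooth morphism and a base change of a completion of an excellent ring, so it is regular. We call these morphisms \emph{charts}.

\begin{lemma}
\label{birational}
The map $Z \to \Spec(R^{\univ})$ is a closed immersion over the open set where the $\chi_i$ are pairwise distinct.
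\end{lemma}

\begin{proof}
Over a local ring mapping to this set, choose $g_j$ with $\chi_1(g_j)-\chi_j(g_j)$ a unit. Then $V_1$ must be the image of $\prod_{j=2}^n (\rho(g_j)-\chi_j(g_j))$. By induction the flag is unique, so the map is a proper monomorphism.
\end{proof}

For the rest of this subsection we assume that $n \le 5$. Let $\lambda$ be regular. Dividing the $(i,i+1)$ entry of $w(X)$ by $a_i$ gives a global section $b_i$ of $\cO(-\alpha_i)$ on $Y_{\lambda}$. So the preimages of $\mc{C}_{\lambda,J}$ under the charts glue to a subscheme $Z_{\lambda,J} \subset Z_{\lambda}$.

\begin{lemma}
\label{structure}
The scheme $Z$ is flat over $\Lambda$ with reduced closed fiber, and $w(X)$ is a regular section on each $Y_A$. The schemes $Z$ and $Z_{\lambda}$ are reduced. The schemes $Z_{\lambda,J}$ and $Z_{\Lambda'}$, for $\Lambda'$ a component of $\Lambda$, are normal.
\end{lemma}

\begin{proof}
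All of this can be checked at closed points, and these lie over the closed point of $\Lambda$. Theorem~\ref{thmC} and the local criterion of flatness give the first sentence, the reducedness of $Z_{\lambda}$ and the normality of $Z_{\lambda,J}$. Each $\Lambda'$ has a regular weight $\lambda$ with $I_{\lambda}$ empty. Then $Z_{\lambda}$ is normal and is cut out of $Z_{\Lambda'}$ by a regular sequence, so $Z_{\Lambda'}$ is normal. Finally, by flatness $\cO_Z$ embeds in the product of the $\cO_{Z_{\Lambda'}}$.
\end{proof}

Let $\theta$ be the sum of the positive roots.

\begin{proposition}
\label{key}
Let $Z'$ be one of $Z$, $Z_{\Lambda'}$, $Z_{\lambda}$ and $Z_{\lambda,J}$. In the first three cases put $J=\emptyset$.
\begin{enumerate}
\item[(a)] For dominant $\kappa$, the bundle $\cO(\kappa)$ has no higher cohomology on $Z'$.
\item[(b)] We have $\omega_{Z'} \cong \cO(d\theta+\sum_{i \in J} \alpha_i)$.
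\item[(c)] The ring $\Gamma(Z', \cO_{Z'})$ is Cohen--Macaulay. If $n \le 3$, it is a quotient of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
We resolve each of the inclusions $\cF_S \supset Y \supset Y_A \supset Z_A \supset Z'$. For the first we use the Koszul complex $\lw{\bullet}\xi$. For the second we use a minimal free resolution of $A \lbb u \rbb$ over $\cO \lbb t \rbb$. For the third we use the Koszul complex $\lw{\bullet}(\mf{n}_{\eb}^*)$. The fourth is an equality unless $Z'=Z_{\lambda,J}$. In that case consider the following complexes on $Z_{\lambda}$:
\begin{align*}
&\cdots \xrightarrow{b_i} \cO(\alpha_i) \xrightarrow{a_i} \cO(\alpha_i) \xrightarrow{b_i} \cO \xrightarrow{a_i} \cO && (i \in J), \\
&\cdots \xrightarrow{a_i} \cO(2\alpha_i) \xrightarrow{b_i} \cO(\alpha_i) \xrightarrow{a_i} \cO(\alpha_i) \xrightarrow{b_i} \cO && (i \in I_{\lambda} \setminus J).
\end{align*}
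Their tensor product resolves $\cO_{Z'}$: it is Tate's resolution of one complete intersection over another \cite[Thm.~4]{Tate}. In these complexes $\cO(c\alpha_i)$ occurs only in degrees at least $(2c-1)_+$. The resolution is infinite, but this is harmless since $\cF_S$ has finite cohomological dimension.

Thus, up to terms in very negative degree, the cone of $\cO_{\cF_S} \to \cO_{Z'}$ is built from the complexes
\[ \lw{j}\xi \otimes \lw{j'}(\mf{n}_{\eb}^*) \otimes \cO({\textstyle \sum} c_i\alpha_i)[m], \qquad m=\max\big(1, \ j+j'+{\textstyle \sum}(2c_i-1)_+\big). \]
Theorem~\ref{van5} now gives (a). If $n \le 3$, Theorem~\ref{van3} shows that the cone has no cohomology in degree 0. This gives the second half of (c).

For (b) we use adjunction. Consider a root $e_i-e_j$ with $i<j$, and put $\psi=\ol{\chi}_i/\ol{\chi}_j$. Its multiplicity in $\omega_{Z_A}$ receives $-h^0(\psi)$ from $\cF$, $h^1(\psi)$ from the fibers of $\wt{\mc{A}} \to \cF$ and $-h^2(\psi)$ from $\det \mf{n}_{\eb}$. The total is $d$. For $Z_{\lambda,J}$, impose the equations in order of increasing $j-i$, so that each is a section of a line bundle. Compared with $Z_{\lambda}$, the bundle $\cO(-\alpha_i)$ is replaced by $\cO$ for $i \in J$. This proves (b).

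The weight in (b) pairs to at least $2d-2$ with each simple coroot, so it is dominant. The first half of (c) therefore follows from (a) and Proposition~\ref{global}.
\end{proof}

\subsection{Proofs of the positive results}

\begin{proof}[Proof of Theorem~\ref{main5}]
The statements about $\wt{R}$ follow from Lemma~\ref{structure} and Propositions~\ref{key} and~\ref{global}. Let $\lambda$ be regular. By flatness, the $\chi_i$ are distinct at the generic points of $Z$ and of $Z_{\lambda}$. So by Lemma~\ref{birational}, each component of $R$ or $R_{\lambda}$ is the birational image of an irreducible component $Z''$ of $Z$ or $Z_{\lambda}$. Now $Z''$ is a connected component of a normal scheme $Z'=Z_{\Lambda'}$ or $Z_{\lambda,J}$. The normalization of its image is thus $\Gamma(Z'', \cO_{Z''})$, which is a direct factor of the Cohen--Macaulay ring $\Gamma(Z', \cO_{Z'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
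Parts (a) and (b) follow from the previous proof and the surjectivity in Proposition~\ref{key}(c). Each ring in (c) is thus of the form $R'=\Gamma(Z', \cO_{Z'})$, with canonical module $\Gamma(Z', \omega_{Z'})$. As $n \le 3$, the weight of $\omega_{Z'}$ is strictly dominant, so this bundle is very ample. If $R'$ is Gorenstein then $\omega_{Z'}$ is generated by one section, so the closed fiber of $Z' \to \Spec(R')$ is finite. Being geometrically connected, it is a point. Conversely, if this fiber is a point then $\Spec(R')=Z'$ is a complete intersection. Finally, if $\ol{\rho}$ is semi-simple then the $X_l$, and so the $b_i$, vanish on the closed fiber. That fiber is then all of $\cF_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maineq}]
The conditions hold on $Z$, and so on $R$. By Theorem~\ref{thmA} and Proposition~\ref{global}(a), they define the quotient $\Gamma(Y_{\Lambda}, \cO)$ of $S \otimes_{\cO \lbb t \rbb} T$. It remains to show that the kernel of $\Gamma(Y_{\Lambda}, \cO) \to R$ is generated by the entries of $w(X)$.

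Put $\mc{E}=\mf{n}_{\eb}^*$. For $n \le 3$ and $j \ge 2$, all weights of $\lw{j}(\mf{n}^*)$ are dominant. So $\lw{j}\mc{E}$ has no higher cohomology on $Y_{\Lambda}$, by the proof of Proposition~\ref{key}(a). The Koszul complex then shows that our kernel is the image of $\Gamma(Y_{\Lambda}, \mc{E})$ under pairing with $w(X)$. Next, $\mc{E}$ is a summand of $\mf{g}/\mf{b}$, and $H^1(Y_{\Lambda}, \mf{b})=0$ because $H^q(\cF, \lw{j}\xi \otimes \mf{b})=0$ for $q \ge j+1$ by Theorem~\ref{van3}. Hence $\Gamma(Y_{\Lambda}, \mc{E})$ is generated by the images of constant matrices.
\end{proof}

\subsection{Counterexamples}

We now prove Theorem~\ref{sharp}. Put $m=2$ in case (a) and $m=3$ in case (b). Then $n \ge 2m$ and $\dim H^1(G_F, E(\epsilon))=d+1 \ge m$. Consider the sequence of characters
\[ (\chi_1^0, \ldots, \chi_n^0)=(\underbrace{\epsilon, \ldots, \epsilon}_{m-1}, 1, \epsilon, \underbrace{1, \ldots, 1}_{m-1}, \chi_{2m+1}^0, \ldots, \chi_n^0), \]
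where the last $n-2m$ are distinct, non-trivial, unramified and residually trivial. Let $U$ and $U'$ be $E$-vector spaces of dimension $m$. Let $\rho'$ be the extension of $U'$ by $U \otimes \epsilon$ with class $\sum_{l=1}^m c_l \otimes f_l$, where the $c_l \in H^1(G_F, E(\epsilon))$ are independent and the $f_l:U' \to U$ are general. Put $\rho=\rho' \oplus \bigoplus_{j>2m} \chi_j^0$. Choose a lattice with semi-simple reduction $\ol{\rho}$, and let $x \in \Spec(R^{\univ}[1/p])$ be the resulting point.

\begin{lemma}
\label{fiber}
The reduced fiber $C$ of $Z$ over $x$ consists of two geometric points if $m=2$. If $m=3$, it is a $\P^1 \times \P^1$-bundle over a smooth curve of genus one.
\end{lemma}

\begin{proof}
A stable flag of the given type determines a hyperplane $V_{m-1} \subset U$ and a line $L \subset U'$, the image of $V_m$. Given these, $V_m$ exists if and only if $f_l(L) \subset V_{m-1}$ for all $l$. In that case $V_m$, $V_{m+1}$ and the $V_j$ with $j \ge 2m$ are uniquely determined. What remains is a choice of flags in $V_{m-1}$ and in $U'/L$. The conditions on $(V_{m-1},L)$ define $m$ general divisors of type $(1,1)$ in $\P^{m-1} \times \P^{m-1}$, and the lemma follows.
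\end{proof}

Let $R_x$ be the local ring of $R$ at $x$, and put $Z_x=Z \otimes_R R_x$.

\begin{lemma}
\label{codim}
The scheme $Z_x$ is a local complete intersection, and its singular locus has codimension at least $m-1$. The locus where two of the $\chi_i$ agree has codimension at least $m$.
\end{lemma}

\begin{proof}
Using charts, we may prove this for $\mc{C} \otimes_T T_x$, where $T_x$ is the regular local ring of $T$ at the image of $x$. Stratify $\Spec(T_x)$ according to which of the characters $\chi_i/\chi_i^0$, for $i \le 2m$, coincide. A stratum is given by a partition of $\{1, \ldots, 2m\}$. For each part, let $a$ and $b$ be the numbers of its indices with $\chi_i^0=\epsilon$ and $\chi_i^0=1$. The stratum has codimension $\sum (d+1)(a+b-1)$. By Lemma~\ref{linear}, at most $\sum ab$ of the forms $w_{ij}^{\circ}$ vanish on it, and each of the other equations eliminates a variable. So the codimension in $\Spec(T_x[v])$ of the part of $\mc{C}$ over the stratum exceeds the number of equations by at least
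\[ \sum \big(m(a+b-1)-ab\big). \]
A singleton contributes 0, and a part with $a=b=1$ contributes $m-1$. Any other part contributes at least $m$, since $a,b \le m$. Over the open stratum $\mc{C}$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $Z^{\circ} \subset Z_x$ be the locus where the $\chi_i$ are distinct. By Lemma~\ref{birational} it is also an open subset of $\Spec(R_x)$. Its complement has codimension at least $m$ in $Z_x$, by Lemma~\ref{codim}. By the dimension inequality for birational maps, the same is true in $\Spec(R_x)$ and in the spectrum of $N=\Gamma(Z_x, \cO)$.

Let $m=2$. If $R_x$ satisfied Serre's condition $(S_2)$, we would have $R_x=\Gamma(Z^{\circ}, \cO) \supset N$. Then $C$ would be geometrically connected, contrary to Lemma~\ref{fiber}. So $R_x$ is neither normal nor Cohen--Macaulay. If $n \le 5$ then each $Z_{\Lambda'}$ is normal with connected closed fiber $\cF_k$, and so is irreducible. As $x$ lies over only one $\Lambda'$, it lies on only one component of $R$. This proves (a).

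Let $m=3$. Then $Z_x$ is normal, so $N$ is the normalization of $R_x$. Suppose that $N$ is Cohen--Macaulay. By depth, $H^1(Z^{\circ}, \cO)=0$ and $H^1(Z_x, \cO)$ embeds in this group. So $H^1(Z_x, \cO)=0$. On the other hand, let $C'$ be any infinitesimal thickening of $C$ in $Z_x$. After embedding $E$ in $\mathbf{C}$, the surjection $H^1(C, \mathbf{C}) \to H^1(C, \cO_C)$ of Hodge theory factors through $H^1(C', \cO_{C'})$. By the theorem on formal functions, the completion of $H^1(Z_x, \cO)$ surjects onto $H^1(C, \cO_C)$. The latter is non-zero by Lemma~\ref{fiber}. This contradiction proves (b).
\end{proof}

\begin{remark}
For $n=4,5$, the failure in (a) persists in fixed weight. We have $R \ne \wt{R}$, so Theorem~\ref{main5} and Nakayama's lemma give $R_{\lambda} \ne \wt{R}_{\lambda}$ for every $\lambda$. In particular, if $\lambda$ is regular and $I_{\lambda}$ is empty, then $R_{\lambda}$ is a domain which is not normal.
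\end{remark}

\end{document}
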